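\documentclass[letterpaper, 11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm,hyperref}

\newcommand{\lspan}{\operatorname{span}}
\newcommand{\On}{\mathbb{O}_n}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\numberwithin{equation}{section}

\begin{document}

\title[Wold Decomposition on Odometer Semigroups: A Short Proof]{A Short Proof of the Wold Decomposition on Odometer Semigroups}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract} We give a short proof of B.~Li's Wold-type decomposition for isometric representations of the odometer semigroup, including uniqueness and the explicit formulae for the summands. The proof needs no computation with words in the generators. One identity between two defect spaces yields the maximality of both mixed summands and the decomposition of Nica-covariant representations.
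\end{abstract}

\maketitle

\section{Introduction}

By the Wold decomposition, an isometry on a Hilbert space is the direct sum of a unitary and a multiple of the unilateral shift \cite[Theorem I.1.1]{SFBook}. Popescu \cite{Popescu1989} proved that the same dichotomy holds for a family of isometries with orthogonal ranges. Commuting isometries are harder to handle. S\l oci\'{n}ski \cite{Slocinski1980} split a doubly commuting pair into four parts, on each of which each isometry is unitary or pure, and showed that a general commuting pair need not split in this way. Popovici \cite{Popovici2004} found that a four-part decomposition always exists if the last part is only required to be what he called a weak bi-shift. Skalski and Zacharias \cite{SZ2008} carried both results over to product systems.

Li \cite{Li2022} extended the theorems of Popovici and S\l oci\'{n}ski to the odometer semigroup $\On$. A representation of $\On$ consists of an isometry $W$ and a row isometry $V=\{V_1,\dots,V_n\}$, tied together by the rule for adding one in base $n$. His main result \cite[Theorem 3.10]{Li2022} decomposes every such representation into three parts on which $W$ or $V$ is unitary, and a weak bi-shift. The proof writes down the first three subspaces and tests each for invariance under the generators and their adjoints. For two of them this is done word by word, with cases depending on how far a carry propagates. Two further arguments, different from each other, show that the two mixed summands are maximal. The later work known to us concerns special classes of representations. Li and Yang \cite{LY2023} treat self-similar graphs under a Nica-covariance assumption, and Ghatak, Rakshit, Sarkar and Suryawanshi \cite{GRSS2024} classify the representations of $\On$ in which $V$ is pure.

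In this paper we reprove Li's theorem in full (Theorem \ref{thm.Wold}) without these computations. We let $W$ and $V$ act on subspaces rather than on vectors. A subspace that a row isometry maps onto itself is automatically reducing, so invariance under adjoints does not have to be checked. On subspaces the odometer relations become the single formula \eqref{eq.T}, so no carry has to be followed. Both maximality arguments are replaced by the identity
\[\ker W^*\oplus W\ker V^*=\ker V^*\oplus V_1\ker W^*,\]
whose proof takes two lines. The same identity gives Li's Nica-covariant decomposition (Theorem \ref{thm.NC}). The only result we use without proof is the Wold decomposition of one row isometry. We close with examples.

The two theorems, the formulae for the summands, and the use of the row isometry $\{WV_1,\dots,WV_n\}$ are due to Li, who follows Popovici. For $n=1$ the identity above is the familiar one behind the model of Berger, Coburn and Lebow \cite{BCL1978}; see also \cite{MSS2019}. Letting a row isometry act on projections and looking for fixed points is a device of Muhly and Solel \cite{MS1999} and of Skalski and Zacharias \cite{SZ2008}. In \cite{SZ2008} the actions of the different generators commute. The actions of $W$ and $V$ need not commute when $n\geq 2$, and our observation is that the odometer relations are an adequate substitute.

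\section{Preliminaries}

All subspaces are closed. A \emph{row isometry} on $\cH$ is a family $S=\{S_1,\dots,S_d\}$ of isometries with pairwise orthogonal ranges. A single isometry is the case $d=1$. For a subspace $\cX\subset\cH$ we write
\[S\cX=S_1\cX\oplus\cdots\oplus S_d\cX,\qquad \ker S^*=\bigcap_{i=1}^d\ker S_i^*=(S\cH)^\perp.\]
The map $\cX\mapsto S\cX$ preserves inclusions and orthogonal direct sums. Its iterates are $S^m\cX=\bigoplus_{|\mu|=m}S_\mu\cX$, where $S_\mu=S_{\mu_1}\cdots S_{\mu_m}$ for a word $\mu=\mu_1\cdots\mu_m$. We say that $S$ \emph{fixes} $\cX$ if $S\cX=\cX$ as subspaces. We call $S$ a \emph{row unitary} if it fixes $\cH$, and \emph{pure} if $\bigcap_{m\geq 0}S^m\cH=\{0\}$. The following is \cite[Theorem 1.3]{Popescu1989}.

\begin{theorem}[Wold, Popescu]\label{thm.Popescu} For every row isometry $S$ on $\cH$,
\[\cH=\Big(\bigcap_{m\geq 0}S^m\cH\Big)\oplus\Big(\bigoplus_{m\geq 0}S^m\ker S^*\Big),\]
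and $S$ fixes the first summand.
\end{theorem}

We use it through three standard consequences.
\begin{enumerate}
\item[(W1)] A subspace fixed by $S$ reduces $S$, and $S$ is a row unitary on it. The largest such subspace is $\bigcap_m S^m\cH$.
\item[(W2)] If $\cL\subset\ker S^*$, then $\bigoplus_m S^m\cL$ reduces $S$, and $S$ is pure on it. Every reducing subspace $\cK$ on which $S$ is pure has this form, with $\cL=\cK\cap\ker S^*$.
\item[(W3)] Each subspace in (W1) is orthogonal to each subspace in (W2).
\end{enumerate}
Indeed, these subspaces are reducing because $S_i^*(S\cX)=\cX$ for all $\cX$ and $S_i^*\cL=\{0\}$. A fixed subspace $\cX=S^m\cX$ lies in the first summand of Theorem \ref{thm.Popescu}, and $\bigoplus_m S^m\cL$ lies in the second. This gives everything except the last sentence of (W2), which is the theorem applied to $S|_\cK$.

If $A$ is a single isometry and $\cY$ is a subspace, the largest $A$-invariant subspace of $\cY$ is $\cY_A=\{h: A^jh\in\cY\text{ for all }j\geq 0\}$. Applying (W1) to $A|_{\cY_A}$ gives one more consequence.
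\begin{enumerate}
\item[(W4)] The largest subspace of $\cY$ fixed by $A$ is $\bigcap_m A^m\cY_A$.
\end{enumerate}

Let $n\geq 1$. The \emph{odometer semigroup} $\On$ is the monoid with generators $w,v_1,\dots,v_n$ and relations $wv_i=v_{i+1}$ for $i<n$ and $wv_n=v_1w$. An \emph{isometric representation} $(W,V)$ of $\On$ consists of an isometry $W$ and a row isometry $V=\{V_1,\dots,V_n\}$ with
\[WV_i=V_{i+1}\quad(1\leq i<n),\qquad WV_n=V_1W.\]
Then $V_i=W^{i-1}V_1$ and $V_1W=W^nV_1$, so that
\begin{equation}\label{eq.div}
V_iW^k=W^{nk+i-1}V_1\qquad(1\leq i\leq n,\ k\geq 0).
\end{equation}
The representation is \emph{Nica-covariant} if $W^*V_1=V_nW^*$. When no operator is named, \emph{invariant} and \emph{reducing} refer to $W$ and all the $V_i$ together. A reducing subspace has \emph{type} $uu$, $us$ or $su$ if the restrictions of $W$ and $V$ to it are, respectively, unitary and row unitary, unitary and pure, or pure and row unitary.

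\section{Wold decomposition for isometric representations}

Fix an isometric representation $(W,V)$ of $\On$ on $\cH$, and put
\[\cE=\ker W^*,\qquad \cF=\ker V^*.\]
Let $T$ be the row isometry $\{WV_1,\dots,WV_n\}=\{V_2,\dots,V_n,V_1W\}$. These two descriptions of $T$ say that, for every subspace $\cX$,
\begin{equation}\label{eq.T}
T\cX=W(V\cX)=V_1(W\cX)\oplus V_2\cX\oplus\cdots\oplus V_n\cX.
\end{equation}

\begin{lemma}\label{lm.defect} We have $\ker T^*=\cE\oplus W\cF=\cF\oplus V_1\cE$. In particular, if $W$ is unitary then $W\cF=\cF$, and if $V$ is a row unitary then $V_1\cE=\cE$.
\end{lemma}

\begin{proof} Since $W\cH=W\cF\oplus W(V\cH)$ and $V_1\cH=V_1\cE\oplus V_1(W\cH)$, formula \eqref{eq.T} gives
\[\cH=\cE\oplus W\cH=\cE\oplus W\cF\oplus T\cH,\qquad \cH=\cF\oplus V\cH=\cF\oplus V_1\cE\oplus T\cH.\]
This proves the identity. The special cases are $\cE=\{0\}$ and $\cF=\{0\}$.
\end{proof}

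\begin{proposition}\label{prop.uu} The space $\cH_{uu}=\bigcap_{m\geq 0}T^m\cH$ is the largest reducing subspace of type $uu$.
\end{proposition}

\begin{proof} Let $\cX$ be invariant. By \eqref{eq.T} we have $T\cX\subset W\cX\cap V\cX$, and therefore
\[W(T\cX)\subset W(V\cX)=T\cX,\qquad V_1(T\cX)\subset V_1(W\cX)\subset T\cX.\]
As $V_i=W^{i-1}V_1$, the space $T\cX$ is again invariant. Hence every $T^m\cH$ is invariant, and so is $\cH_{uu}$. For $\cX=\cH_{uu}$ we now get $\cX=T\cX\subset W\cX\cap V\cX$, so both $W$ and $V$ fix $\cH_{uu}$. By (W1) it is reducing of type $uu$.

A reducing subspace of type $uu$ is fixed by $W$ and $V$, hence by $T$, and so lies in $\cH_{uu}$.
\end{proof}

The two mixed summands are generated by
\[\cL_{us}=\bigcap_{m\geq 0}W^m\Big(\bigcap_{i=1}^n\bigcap_{j\geq 0}\ker V_i^*W^j\Big),\qquad
\cL_{su}=\bigcap_{m\geq 0}V_1^m\Big(\bigcap_{j\geq 0}\ker W^*V_1^j\Big).\]
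By (W4), $\cL_{us}$ is the largest subspace of $\cF$ fixed by $W$, and $\cL_{su}$ is the largest subspace of $\cE$ fixed by $V_1$.

\begin{proposition}\label{prop.us} The space $\cH_{us}=\bigoplus_{m\geq 0}V^m\cL_{us}$ is the largest reducing subspace of type $us$.
\end{proposition}

\begin{proof} By \eqref{eq.T}, if $W$ fixes $\cX$ then it fixes $V\cX$. So $W$ fixes each $V^m\cL_{us}$, and hence $\cH_{us}$. By (W1) for $W$ and (W2) for $V$, this space is reducing of type $us$.

Let $\cK$ be reducing of type $us$. By Lemma \ref{lm.defect} applied on $\cK$, the space $\cK\cap\cF$ is fixed by $W$, so it lies in $\cL_{us}$. Thus $\cK=\bigoplus_m V^m(\cK\cap\cF)\subset\cH_{us}$.
\end{proof}

\begin{proposition}\label{prop.su} The space $\cH_{su}=\bigoplus_{k\geq 0}W^k\cL_{su}$ is the largest reducing subspace of type $su$.
\end{proposition}

\begin{proof} By \eqref{eq.div}, $V_iW^k\cL_{su}=W^{nk+i-1}\cL_{su}$. The exponents $nk+i-1$ run through all nonnegative integers, so $V$ fixes $\cH_{su}$. By (W1) for $V$ and (W2) for $W$, this space is reducing of type $su$.

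Let $\cK$ be reducing of type $su$. By Lemma \ref{lm.defect} applied on $\cK$, the space $\cK\cap\cE$ is fixed by $V_1$, so it lies in $\cL_{su}$. Thus $\cK=\bigoplus_k W^k(\cK\cap\cE)\subset\cH_{su}$.
\end{proof}

\begin{definition}[{\cite[Definition 3.9]{Li2022}}]\label{defn.ws} The representation $(W,V)$ is a \emph{weak bi-shift} if each of
\[T,\qquad W|_{\bigcap_{i=1}^n\bigcap_{j\geq 0}\ker V_i^*W^j},\qquad V_1|_{\bigcap_{j\geq 0}\ker W^*V_1^j}\]
is pure, that is, if $\cH_{uu}=\cL_{us}=\cL_{su}=\{0\}$.
\end{definition}

\begin{theorem}[{Li \cite[Theorem 3.10]{Li2022}}]\label{thm.Wold} For every isometric representation $(W,V)$ of $\On$ on $\cH$, there is exactly one decomposition
\[\cH=\cH_{uu}\oplus\cH_{us}\oplus\cH_{su}\oplus\cH_{ws}\]
with the following properties.
\begin{enumerate}
\item Each summand reduces $W,V_1,\dots,V_n$.
\item On $\cH_{uu}$, $W$ is unitary and $V$ is a row unitary.
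\item On $\cH_{us}$, $W$ is unitary and $V$ is pure.
\item On $\cH_{su}$, $W$ is pure and $V$ is a row unitary.
\item On $\cH_{ws}$, $(W,V)$ is a weak bi-shift.
\end{enumerate}
Each summand is the largest reducing subspace with its property, and the first three are given by Propositions \ref{prop.uu}--\ref{prop.su}.
\end{theorem}

\begin{proof} Take the three spaces from the propositions. By (W3) for $W$, $\cH_{su}$ is orthogonal to the other two. By (W3) for $V$, $\cH_{uu}\perp\cH_{us}$. Let $\cH_{ws}$ be the orthogonal complement of their sum, which is again reducing.

Let $\cK$ be any reducing subspace. Kernels, images and intersections are computed separately on $\cK$ and $\cK^\perp$, so each of $\cH_{uu}$, $\cL_{us}$, $\cL_{su}$ is the direct sum of the corresponding spaces for the two restrictions. Hence the restriction to $\cK$ is a weak bi-shift if and only if these three spaces lie in $\cK^\perp$. Since $\cK^\perp$ is invariant, this happens if and only if $\cH_{uu}\oplus\cH_{us}\oplus\cH_{su}\subset\cK^\perp$, that is, $\cK\subset\cH_{ws}$. This proves (5) and the maximality of $\cH_{ws}$.

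By maximality, the summands of any decomposition satisfying (1)--(5) are contained in ours. They add up to $\cH$, so they are equal to ours.
\end{proof}

\section{Wold decomposition for Nica-covariant representations}

The \emph{left regular representation} of $\On$ acts on $\ell^2(\On)$ by $We_x=e_{wx}$ and $V_ie_x=e_{v_ix}$. We need the standard fact that each $x\in\On$ can be written uniquely as $v_\mu w^k$, and also uniquely as $w^pv_1^q$ (see \cite{Spielberg2012, Li2022}). The two forms are obtained by moving $w$ to the right or to the left. For uniqueness, let $\On$ act on $\mathbb{Z}^2$ by $w(p,q)=(p+1,q)$ and $v_i(p,q)=(np+i-1,q+1)$. Then $w^pv_1^q$ sends $(0,0)$ to $(p,q)$, while $v_\mu w^k$ sends it to $\big(\sum_j(\mu_j-1)n^{j-1}+kn^{|\mu|},|\mu|\big)$, which determines $\mu$ and $k$.

\begin{proposition}\label{prop.NC} A Nica-covariant isometric representation of $\On$ is a weak bi-shift if and only if it is unitarily equivalent to a multiple of the left regular representation.
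\end{proposition}

\begin{proof} The relation $W^*V_1=V_nW^*$ gives $V_1\cE\subset\cE$. Then $W\cF\perp V_1\cE$, so Lemma \ref{lm.defect} gives $W\cF\subset\cF$. Removing $V_1\cE\oplus W\cF$ from both sides of the identity in that lemma leaves
\[\cL:=\cE\ominus V_1\cE=\cF\ominus W\cF.\]
Since $\cE\perp W\cF$, this space is $\cE\cap\cF$.

Suppose that $(W,V)$ is a weak bi-shift. By the two inclusions just proved, the restrictions in Definition \ref{defn.ws} are $W|_\cF$ and $V_1|_\cE$. So Theorem \ref{thm.Popescu} gives
\[\cH=\bigoplus_{m\geq 0}T^m(\cE\oplus W\cF),\qquad \cF=\bigoplus_{k\geq 0}W^k\cL,\qquad \cE=\bigoplus_{k\geq 0}V_1^k\cL.\]
Hence $\cH$ is the closed span of the images of $\cL$ under the semigroup, which are the spaces $V_\mu W^k\cL$. They are pairwise orthogonal, because the $W^k\cL$ are pairwise orthogonal in $\cF$ and the $V_\mu\cF$ are pairwise orthogonal. Thus $e_{v_\mu w^k}\otimes h\mapsto V_\mu W^kh$ defines a unitary from $\ell^2(\On)\otimes\cL$ onto $\cH$, and it intertwines $\dim\cL$ copies of the left regular representation with $(W,V)$.

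Conversely, in a multiple of the left regular representation, $V$ is pure by the first normal form and $W$ is pure by the second. So the first three summands in Theorem \ref{thm.Wold} are zero.
\end{proof}

\begin{theorem}[{Li \cite[Theorem 4.4]{Li2022}}]\label{thm.NC} For every Nica-covariant isometric representation of $\On$ on $\cH$, there is exactly one decomposition
\[\cH=\cH_{uu}\oplus\cH_{us}\oplus\cH_{su}\oplus\cH_{ss}\]
into reducing subspaces such that the first three have types $uu$, $us$ and $su$, and the restriction to $\cH_{ss}$ is unitarily equivalent to a multiple of the left regular representation.
\end{theorem}

\begin{proof} Nica-covariance passes to reducing subspaces. By Proposition \ref{prop.NC}, the condition on $\cH_{ss}$ is therefore equivalent to condition (5) of Theorem \ref{thm.Wold}.
\end{proof}

\section{Examples}

We illustrate Lemma \ref{lm.defect} on representations of each of the four kinds. Let $n\geq 2$.

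\begin{example} On $\ell^2(\mathbb{Z})$, the formulae $We_k=e_{k+1}$ and $V_ie_k=e_{nk+i-1}$ define a representation of type $uu$. For $a\geq 0$, let $\cX_a=\overline{\lspan}\{e_k:k\geq a\}$. Then $W\cX_a=\cX_{a+1}$ and $V\cX_a=\cX_{na}$. In particular $\cX_a$ is invariant, and $W(V\cX_a)\neq V(W\cX_a)$. For the restriction to $\cX_a$,
\[\cE=\mathbb{C}e_a,\qquad \cF=\lspan\{e_k:a\leq k<na\}.\]
The two decompositions in Lemma \ref{lm.defect} split off the first and the last vector of the list $e_a,\dots,e_{na}$.

For $a=0$ the restriction has type $su$; when $n=2$ it is \cite[Example 5.3]{Li2022}. For $a\geq 1$ both $W$ and $V$ are pure, so it is a weak bi-shift. It is not Nica-covariant, since $V_1e_a=e_{na}\notin\cE$.
\end{example}

\begin{example} On $\bigoplus_{m\geq 0}\ell^2(\mathbb{Z}/n^m\mathbb{Z})$, put $We_{m,k}=e_{m,k+1}$ and $V_ie_{m,k}=e_{m+1,nk+i-1}$. This is the case $\lambda=1$ of \cite[Example 5.2]{Li2022}, and it has type $us$. Here $\cE=\{0\}$, and $W$ fixes $\cF=\mathbb{C}e_{0,0}$, as Lemma \ref{lm.defect} requires.
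\end{example}

\end{document}
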